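\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{Optimal shapes for the first Lam\'e eigenvalue: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article, we give short proofs of the two main theorems of Henrot, Lemenant and Privat on sets of given volume minimizing the first eigenvalue of the Lam\'e system. We first show that, in every dimension, there is a bounded open minimizer, and that its first eigenfunctions are H\"older continuous with every exponent less than one. Existence follows from averaging one inequality over translated cut-offs, and regularity from inserting the same inequality into a heat flow. Concentration-compactness and Campanato theory are not used. We then show that one explicit ellipse beats the disk for each Poisson ratio $\nu<0.4081\ldots$, which includes the known range $\nu\leq 0.4$.
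\end{abstract}

\tableofcontents

\section{Introduction}

By the Faber--Krahn inequality, no set has a smaller first eigenvalue for the Dirichlet Laplacian than the ball of the same volume. For systems, symmetrization is no longer available and the conclusion may fail, as it does for the Stokes operator in three dimensions \cite{HMP}. Even the existence of an optimal open set then requires an argument.

This article deals with the system of linear elasticity. Let $N\geq2$, $\mu>0$ and $\lambda+\mu>0$. For an open or quasi-open set $\Omega\subset\R^N$ of finite positive measure, the first Lam\'e eigenvalue is
\begin{equation}\label{defLambda}
\Lambda(\Omega):=\inf_{u\in H^1_0(\Omega)^N\setminus\{0\}}
\frac{\mu\int|\nabla u|^2\,dx+(\lambda+\mu)\int(\dv u)^2\,dx}{\int|u|^2\,dx},
\end{equation}
and the first eigenfunctions are the fields attaining the infimum. Here $H^1_0(\Omega)$ is the closed subspace of $H^1(\R^N)$ of functions vanishing quasi-everywhere, hence almost everywhere, outside $\Omega$. The Poisson ratio $\nu<1/2$ is given by $(\lambda+\mu)/\mu=1/(1-2\nu)$. For $V_0>0$ we consider the problem
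\begin{equation}\label{shop}
\boxed{\inf\{\Lambda(\Omega),\ \Omega\subset\R^N\text{ quasi-open},\ |\Omega|=V_0\}}
\end{equation}
which, by scaling, amounts to minimizing $|\Omega|^{2/N}\Lambda(\Omega)$.

Henrot, Lemenant and Privat \cite[Theorem 1.1]{HLP} proved that \eqref{shop} has a solution, and that for $N=2,3$ it is open, with eigenfunctions in $\mathscr C^{0,\alpha}$ for $\alpha<1$ if $N=2$ and for $\alpha<1/2$ if $N=3$. Their proof combines the concentration-compactness principle \cite{Lions}, a penalized problem, comparison with solutions of the homogeneous system on balls, and a Campanato iteration. Frank \cite{Frank}, taking existence as known, reached every dimension and every $\alpha<1$ by adding a bootstrap in Morrey spaces, and also obtained a BMO bound on the gradient. In the recent paper \cite{DHN}, De Philippis, Hirsch and Nahon prove the optimal Lipschitz regularity for a large class of such problems, by a BMO estimate followed by a dichotomy over scales. They too refer to concentration-compactness for existence.

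In Section \ref{secexistence} we prove the following statement, which contains \cite[Theorem 1.1]{HLP}.

\begin{theorem}\label{theoexis}
For every $N\geq2$, Problem \eqref{shop} has a bounded open solution. Moreover, any solution $\Omega^*$ coincides up to a null set with a bounded open solution, and any eigenfunction associated with $\Lambda(\Omega^*)$ is bounded and belongs to $\mathscr C^{0,\alpha}(\R^N)$ for all $\alpha\in(0,1)$.
\end{theorem}

The contribution here is the proof. It rests on inequality \eqref{key} of Section \ref{secelem}, which is just the scaling law of $\Lambda$, linearized in the volume.
\begin{itemize}
\item For existence, we average \eqref{key} over the translates of a cut-off. This averaging is due to Lieb \cite{Lieb}, and it is a known way to exclude vanishing, see for instance \cite{Bucur}. Combined with the sharp constant in \eqref{key}, it shows that almost all the volume lies in a single ball, so there is no dichotomy to discuss.
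\item For regularity, \eqref{key} and the Cauchy--Schwarz inequality bound the amount by which an eigenfunction fails to solve its equation in the whole space. This bound is known through quasi-minimality \cite{BMPV,Ley,Frank}. We insert it in the heat flow of the Lam\'e operator shifted by the eigenvalue, and integrate in time, as in the classical description of Zygmund spaces by semigroups \cite{Taibleson}. The shift absorbs the zero-order term, which caused the restriction $N\leq3$ in \cite{HLP} and the bootstrap in \cite{Frank}.
\end{itemize}
Boundedness of the optimal set is not established in \cite{HLP} and is not needed for the other assertions. We include it because the problem is first posed there among bounded sets; a related non-degeneracy property appears in \cite{DHN}.

In Section \ref{secdisk} we turn to the plane. We write $j_{k,n}$ for the $n$-th positive zero of the Bessel function $J_k$.

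\begin{theorem}\label{theodisk}
Let $N=2$ and
\[
\nu<\nu_0:=\frac{j_{1,1}^4-2j_{0,1}^4}{2(j_{1,1}^4-j_{0,1}^4)}=0.4081\ldots
\]
Then the disk does not minimize $\Lambda$ among sets of given area.
\end{theorem}

For $\nu\leq0.4$ this is \cite[Theorem 1.2]{HLP}. The proof given there determines the first eigenvalue of the disk and then treats three ranges of $\nu$, using in turn the shape derivative of a multiple eigenvalue, rhombi and rectangles. Ellipses are studied there numerically, and the computations suggest a threshold close to $0.41$. We use one explicit test field on an ellipse for the whole range.

\section{Notation and elementary inequalities}\label{secelem}

Unless otherwise specified, integrals are over $\R^N$ and $\|\cdot\|$ is the $L^2$ norm. A \emph{field} is an element $v$ of $H^1(\R^N)^N$, and we write $\Omega_v:=\{v\neq0\}$. We set $\kappa:=\lambda+2\mu>\mu$ and
\[
E(v,w):=\int\mu\,\nabla v:\nabla w+(\lambda+\mu)\dv v\,\dv w\;dx,\qquad E(v):=E(v,v).
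\]
This is the form of the operator $L:=-\mu\Delta-(\lambda+\mu)\nabla\dv$. The letter $C$ denotes constants depending only on $N,\lambda,\mu$.

We call a field $v$ \emph{admissible} if $\|v\|=1$ and $|\Omega_v|\leq1$, and we define
\[
\Lambda_*:=\inf\{E(v),\ v\text{ admissible}\},\qquad
Q(v,w):=E(v,w)-\Lambda_*\int v\cdot w\,dx,
\]
with $Q(v):=Q(v,v)$. Admissible fields satisfy $\|v\|_{L^1}\leq1$, so Nash's inequality $\|v\|^{1+2/N}\leq C\|\nabla v\|\,\|v\|_{L^1}^{2/N}$ shows that $\Lambda_*>0$. An admissible field $u$ with $Q(u)=0$ is called \emph{optimal}.

\begin{lemma}\label{lemkey}
Let $c:=2\Lambda_*/N$. For every field $v$ with $|\Omega_v|<\infty$,
\begin{equation}\label{key}
c\,(1-|\Omega_v|)\,\|v\|^2\leq Q(v).
\end{equation}
Consequently, for every bounded Lipschitz function $\eta:\R^N\to\R$,
\begin{equation}\label{keyloc}
c\,(1-|\Omega_{\eta v}|)\,\|\eta v\|^2\leq Q(v,\eta^2v)+\kappa\int|\nabla\eta|^2|v|^2\,dx.
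\end{equation}
\end{lemma}

\begin{proof}
Let $v\neq0$ and $m=|\Omega_v|$. A multiple of $v(m^{1/N}\cdot)$ is admissible, so $E(v)\geq\Lambda_*m^{-2/N}\|v\|^2$. By convexity $m^{-2/N}\geq1+\frac2N(1-m)$, which gives \eqref{key}. For \eqref{keyloc}, apply \eqref{key} to $\eta v$ and use the usual (IMS) localization identity, which follows from the product rule:
\[
Q(\eta v)=Q(v,\eta^2v)+\int\mu|\nabla\eta|^2|v|^2+(\lambda+\mu)(v\cdot\nabla\eta)^2\,dx.\qedhere
\]
\end{proof}

In particular, \eqref{key} shows that $|\Omega_u|=1$ for every optimal field $u$.

\section{Existence and regularity}\label{secexistence}

\subsection{Existence of an optimal field}

\begin{proposition}\label{propexis}
There exists an optimal field.
\end{proposition}

\begin{proof}
Given $R>0$, rescale a fixed function to get $\eta\in\mathscr C_c^\infty(B_R)$ with $\int\eta^2=1$ and $\int|\nabla\eta|^2=CR^{-2}$. Let $v$ be admissible. We write \eqref{keyloc} for $\eta_y:=\eta(\cdot-y)$ and integrate over $y\in\R^N$. Since $\int\eta_y^2\,dy=1$ and $\int\nabla(\eta_y^2)\,dy=0$ at every point, we have $\int\|\eta_yv\|^2dy=1$ and $\int Q(v,\eta_y^2v)\,dy=Q(v)$. Therefore
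\begin{equation}\label{tight}
c\Big(1-\sup_{y\in\R^N}|\Omega_v\cap B_R(y)|\Big)\leq Q(v)+\frac{C}{R^2}.
\end{equation}

Now let $v_n$ be admissible with $Q(v_n)\to0$. By \eqref{tight}, for each $\varepsilon\in(0,1/3]$ there is $R_\varepsilon$ such that, for all large $n$, some ball of radius $R_\varepsilon$ meets $\Omega_{v_n}$ in measure greater than $1-\varepsilon$. Translate $v_n$ so that the ball for $\varepsilon=1/3$ is centered at the origin. Any two of these balls intersect, because $|\Omega_{v_n}|\leq1$. Hence $|\Omega_{v_n}\setminus B_R|\leq\varepsilon$ for $R=R_{1/3}+2R_\varepsilon$ and $n$ large. The sequence is bounded in $H^1$, hence in $L^\sigma$ for some $\sigma>2$, and H\"older's inequality gives
\begin{equation}\label{tail}
\limsup_{n\to\infty}\int_{|x|>R}|v_n|^2\,dx\leq C\varepsilon^{1-2/\sigma}.
\end{equation}
By \eqref{tail} and Rellich's theorem, a subsequence converges to a field $u$ in $L^2(\R^N)$, almost everywhere, and weakly in $H^1$. Then $\|u\|=1$, $|\Omega_u|\leq1$ by Fatou's lemma, and $E(u)\leq\Lambda_*$ by lower semicontinuity. Thus $u$ is optimal.
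\end{proof}

\subsection{Regularity}

\begin{proposition}\label{propreg}
Every optimal field $u$ has a bounded representative satisfying
\begin{equation}\label{loglip}
|u(x)-u(y)|\leq C|x-y|\log\frac{e}{|x-y|}\qquad\text{for }0<|x-y|\leq1.
\end{equation}
In particular, $u\in\mathscr C^{0,\alpha}(\R^N)$ for all $\alpha\in(0,1)$.
\end{proposition}

\begin{proof}
Let $f:=(L-\Lambda_*)u\in H^{-1}(\R^N)^N$, so that $\langle f,\varphi\rangle=Q(u,\varphi)$. For a Schwartz function $\psi$, write $\psi_r:=r^{-N}\psi(\cdot/r)$.

\medskip
\noindent{\bf Step 1.} \emph{For every Schwartz function $\psi$ there is a constant $C_\psi$ such that}
\begin{equation}\label{resid}
\|\psi_r*f\|_{L^\infty}\leq C_\psi/r\qquad\text{for }0<r\leq1.
\end{equation}
Let $\varphi$ be a field with $\delta:=|\Omega_\varphi|\leq1$. By \eqref{key}, the quadratic form $Q+c\delta\|\cdot\|^2$ is nonnegative on the span of $u$ and $\varphi$. Its value at $u$ is $c\delta$, so the Cauchy--Schwarz inequality for this form reads
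\[
\Big|Q(u,\varphi)+c\delta\int u\cdot\varphi\,dx\Big|^2\leq c\delta\,\big(Q(\varphi)+c\delta\|\varphi\|^2\big).
\]
It follows that
\begin{equation}\label{CS}
|\langle f,\varphi\rangle|\leq C\,|\Omega_\varphi|^{1/2}\,\|\varphi\|_{H^1}.
\end{equation}
If $\psi$ is supported in a unit cube, take $\varphi=\psi_r(x-\cdot)e_i$, where $e_i$ is a vector of the canonical basis. Then $|\Omega_\varphi|\leq r^N$ and $\|\varphi\|_{H^1}\leq r^{-N/2-1}\|\psi\|_{H^1}$, so \eqref{resid} holds with $C_\psi=C\|\psi\|_{H^1}$. A smooth partition of unity made of lattice translates of one function splits any Schwartz function into such pieces, with summable $H^1$ norms. This proves \eqref{resid}.

\medskip
\noindent{\bf Step 2.} \emph{The heat flow.}
The symbol of $L$ is $A(\xi)=\mu|\xi|^2I+(\lambda+\mu)\,\xi\otimes\xi$. The matrix
\[
e^{-A(\xi)}=e^{-\mu|\xi|^2}I-\xi\otimes\xi\int_\mu^\kappa e^{-\tau|\xi|^2}\,d\tau
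\]
has Schwartz entries, so it equals $\widehat P(\xi)=\int e^{-ix\cdot\xi}P(x)\,dx$ for a real Schwartz matrix $P$. For $r>0$ define the smooth function
\[
U(r,\cdot):=e^{\Lambda_*r^2}P_r*u,\qquad\text{that is,}\qquad
\widehat U(r,\xi)=e^{-r^2(A(\xi)-\Lambda_*I)}\,\widehat u(\xi).
\]
Then $U(r,\cdot)\to u$ in $L^2$ as $r\to0$. Since $\|u\|=1$, both $U(1,\cdot)$ and $\nabla U(1,\cdot)$ are bounded by $C$. As $\widehat f=(A-\Lambda_*I)\widehat u$, we have
\[
\partial_rU=-2r\,e^{\Lambda_*r^2}P_r*f,\qquad
\partial_r\partial_{x_i}U=-2\,e^{\Lambda_*r^2}(\partial_{x_i}P)_r*f .
\]
By Step 1, applied to each entry, $|\partial_rU|\leq C$ and $|\partial_r\nabla U|\leq C/r$ for $r\leq1$. The first bound shows that $U(r,\cdot)$ converges uniformly as $r\to0$, and the limit is a bounded continuous representative of $u$. Integrating the first bound over $(0,r)$ and the second over $(r,1)$, we get
\[
|u-U(r,\cdot)|\leq Cr,\qquad|\nabla U(r,\cdot)|\leq C\log(e/r).
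\]
Thus $|u(x)-u(y)|\leq Cr+C|x-y|\log(e/r)$, and we choose $r=|x-y|$.
\end{proof}

From now on optimal fields are taken continuous, so that $\Omega_u$ is open.

\subsection{Boundedness}

The next argument is the classical iteration of De Giorgi and Stampacchia.

\begin{proposition}\label{propbound}
If $u$ is an optimal field, then $\Omega_u$ is bounded.
\end{proposition}

\begin{proof}
Assume the contrary. Then $m(R):=|\Omega_u\setminus B_R|>0$ for all $R$. If $|x|>R$, at least half of any ball centered at $x$ lies outside $B_R$. Hence $u$ has a zero within distance $Cm(R)^{1/N}$ of $x$, and the $\mathscr C^{0,1/2}$ bound gives $|u(x)|^2\leq Cm(R)^{1/N}$.

Fix $R_0$ with $\int_{B_{R_0}}|u|^2\geq1/2$. For $R\geq R_0$ and $h>0$, take $\eta$ equal to $1$ on $B_R$ and to $0$ outside $B_{R+h}$, with $|\nabla\eta|\leq1/h$. The form $Q$ is nonnegative on the span of $u$ and $\eta^2u$ and vanishes at $u$, so $Q(u,\eta^2u)=0$. Moreover $1-|\Omega_{\eta u}|\geq m(R+h)$ and $\|\eta u\|^2\geq1/2$. Thus \eqref{keyloc} yields, for some constant $C_1$,
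\[
m(R+h)\leq\frac{C}{h^2}\int_{|x|>R}|u|^2\,dx\leq\frac{C_1}{h^2}\,m(R)^{1+1/N}.
\]
Set $R_{k+1}:=R_k+(2C_1\,2^{-k/N})^{1/2}$. By induction $m(R_k)\leq2^{-k}$. But $R_k$ increases to a finite limit, at which $m$ must vanish. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{theoexis}}

By scaling we may take $V_0=1$. Then $\Lambda(\Omega)\geq\Lambda_*$ for every competitor $\Omega$. Let $u$ be any optimal field; one exists by Proposition \ref{propexis}. The set $\Omega_u$ is open, bounded and of measure one. Each component $u_i$ is the $H^1$ limit, as $\varepsilon\to0$, of the functions $\operatorname{sgn}(u_i)(|u_i|-\varepsilon)^+$, which have compact support in $\Omega_u$. Hence $u\in H^1_0(\Omega_u)^N$, so $\Lambda(\Omega_u)=\Lambda_*$ and $\Omega_u$ solves \eqref{shop}.

Now let $\Omega^*$ be any solution. It has a first eigenfunction, since $H^1_0(\Omega^*)$ embeds compactly in $L^2$ (argue as in \eqref{tail}, using $|\Omega^*\setminus B_R|\to0$). Every normalized first eigenfunction $u$ is an optimal field, so Proposition \ref{propreg} applies to it. Finally, $\Omega_u$ is contained in $\Omega^*$ up to a null set and both have measure one, so they coincide up to a null set.\qed

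\section{The case of the disk}\label{secdisk}

In this section $N=2$ and $\D$ is the unit disk. Since $\kappa/\mu=1+1/(1-2\nu)$, the condition $\nu<\nu_0$ is equivalent to
\begin{equation}\label{range}
j_{0,1}^2\sqrt{\kappa/\mu}<j_{1,1}^2 .
\end{equation}
Theorem \ref{theodisk} follows from the two propositions below, which place the number $j_{0,1}^2\sqrt{\kappa\mu}$ between the eigenvalue of an ellipse of area $\pi$ and that of $\D$.

\subsection{An upper bound for an ellipse}

We use a field with a single nonzero component, as in \cite[Proposition 2.1]{HLP}, and stretch the disk so that its energy becomes isotropic.

\begin{proposition}
Let $\ell:=(\kappa/\mu)^{1/4}$. The ellipse $\mathcal E$ with semi-axes $\ell$ and $1/\ell$ satisfies $\Lambda(\mathcal E)\leq j_{0,1}^2\sqrt{\kappa\mu}$.
\end{proposition}

\begin{proof}
Let $\phi$ be a normalized first eigenfunction of the Dirichlet Laplacian on $\D$, and $v(x):=(\phi(x_1/\ell,\ell x_2),0)$. Then $v\in H^1_0(\mathcal E)^2$, $\|v\|=1$ and
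\[
E(v)=\int_\D\kappa\ell^{-2}(\partial_1\phi)^2+\mu\ell^2(\partial_2\phi)^2\,dx
=\sqrt{\kappa\mu}\int_\D|\nabla\phi|^2\,dx=j_{0,1}^2\sqrt{\kappa\mu}.\qedhere
\]
\end{proof}

\subsection{A lower bound for the disk}

We recall some classical facts on Bessel functions \cite{Watson}. One has $J_0'=J_{-1}=-J_1$ and
\begin{equation}\label{recur}
2J_k'=J_{k-1}-J_{k+1},\qquad\frac{2k}{x}J_k(x)=J_{k-1}(x)+J_{k+1}(x).
\end{equation}
For every $k\geq1$, $J_k$ is positive on $(0,j_{1,1})$. With $z_n:=j_{0,n}^2$, one has $J_0(x)=\prod_{n\geq1}(1-x^2/z_n)$ and
\begin{equation}\label{values}
z_1=5.783\ldots<6,\qquad j_{1,1}^2=14.681\ldots<15,\qquad z_2=30.471\ldots>30.
\end{equation}
Taking the logarithmic derivative of the product, and then letting $x\to0$, we find
\begin{equation}\label{fractions}
1+\frac{J_2(x)}{J_0(x)}=\frac{2J_1(x)}{xJ_0(x)}=\sum_{n\geq1}\frac{4}{z_n-x^2},
\qquad\sum_{n\geq1}\frac4{z_n}=1 .
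\end{equation}

\begin{proposition}
If \eqref{range} holds, then $\Lambda(\D)>j_{0,1}^2\sqrt{\kappa\mu}$.
\end{proposition}

\begin{proof}
Assume that $\Lambda:=\Lambda(\D)\leq j_{0,1}^2\sqrt{\kappa\mu}$. By \eqref{range}, the numbers $s:=\sqrt{\Lambda/\kappa}$ and $t:=\sqrt{\Lambda/\mu}$ satisfy
\begin{equation}\label{st}
0<s<t<j_{1,1},\qquad st\leq z_1 .
\end{equation}

\noindent{\bf Step 1.} \emph{The frequency equation.}
This step is the standard separation of variables, as in \cite{CFLV,HLP}. Let $u$ be a first eigenfunction; it is smooth on $\overline\D$ by elliptic regularity. With $\nabla^\perp=(-\partial_2,\partial_1)$ and $\curl u=\partial_1u_2-\partial_2u_1$, its equation reads $\Lambda u=-\kappa\nabla\dv u-\mu\nabla^\perp\curl u$. In other words,
\[
u=\nabla p+\nabla^\perp q,\qquad p:=-s^{-2}\dv u,\quad q:=-t^{-2}\curl u .
\]
Taking the divergence and the curl gives $-\Delta p=s^2p$ and $-\Delta q=t^2q$. In polar coordinates, the coefficients of $e^{ik\theta}$ in $p$ and $q$ are therefore of the form $aJ_k(sr)$ and $bJ_k(tr)$. As $p,q$ are real and not both zero, $(a,b)\neq(0,0)$ for some $k\geq0$. The Dirichlet condition says that $\partial_rp-\partial_\theta q=\partial_\theta p+\partial_rq=0$ at $r=1$, so
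\[
a\,sJ_k'(s)-ik\,bJ_k(t)=0,\qquad ik\,aJ_k(s)+b\,tJ_k'(t)=0 .
\]
Hence $stJ_k'(s)J_k'(t)=k^2J_k(s)J_k(t)$, which by \eqref{recur} means
\begin{equation}\label{freq}
J_{k-1}(s)J_{k+1}(t)+J_{k+1}(s)J_{k-1}(t)=0 .
\end{equation}

\noindent{\bf Step 2.} \emph{Equation \eqref{freq} is incompatible with \eqref{st}.}
The left-hand side of \eqref{freq} is negative for $k=0$ and positive for $k\geq2$. So $k=1$. Since $s^2<st\leq z_1$, we have $J_0(s)>0$. Then \eqref{freq} forces $J_0(t)<0$, whence $t^2>z_1$. Dividing \eqref{freq} by $J_0(s)J_0(t)$ and using \eqref{fractions}, we obtain
\[
2=\sum_{n\geq1}\frac4{z_n}\,\beta_n,\qquad\text{where }\ \beta_n:=\frac{z_n}{z_n-s^2}+\frac{z_n}{z_n-t^2}.
\]
Since $st\leq z_1$ and $s^2<z_1<t^2$,
\[
\beta_1=1+\frac{z_1^2-s^2t^2}{(z_1-s^2)(z_1-t^2)}\leq1 .
\]
For $n\geq2$ we have $s^2<t^2<z_n/2$ by \eqref{values}, so $\beta_n\leq4$. As the weights $4/z_n$ add up to one and $z_1<6$, we reach the contradiction
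\[
2\leq\frac4{z_1}+4\Big(1-\frac4{z_1}\Big)=4-\frac{12}{z_1}<2 .\qedhere
\]
\end{proof}

\section{Conclusion}

Existence, openness and boundedness of optimal sets all come from inequality \eqref{key}, and the only linear theory they require is an explicit heat kernel on $\R^N$. The modulus of continuity \eqref{loglip} is stronger than the one in \cite[Theorem 1.1]{HLP}, but it is a logarithm short of the Lipschitz bound, for which we refer to \cite{DHN}. In the plane, our comparison stops at $\nu_0$, close to the numerical threshold $0.41$ reported in \cite{HLP}. It does not decide the conjecture made there, that the disk is optimal when $\nu$ is close enough to $1/2$.

\end{document}
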